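\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{lmodern}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ql}{\mathrm{ql}}
\newcommand{\Cq}{C^*_{\ql}}
\newcommand{\Gq}{G_{\ql}}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\newcommand{\PZ}{{\textstyle\prod\Z/\bigoplus\Z}}
\newcommand{\PR}{{\textstyle\prod\R/\bigoplus\R}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\title{Higson's counterexample for quasi-local algebras}
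\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a metric space $X$ of bounded geometry, the Roe algebra is contained in the generally larger algebra $\Cq(X)$ of locally compact quasi-local operators.
Higson's counterexample to the coarse Baum--Connes conjecture is a ghost projection on a box space, and it was recently asked whether it remains a counterexample in $\Cq(X)$.
We show that it does.
For every box space $X$ of an exact group, the quasi-local assembly map
\[
\mu_{\ql} \colon KX_*(X) \longrightarrow K_*(\Cq(X))
\]
is injective, and its image contains the class of no noncompact ghost projection.
When $X$ is an expander, its cokernel has $\PZ$ as a direct summand.
No approximation property is assumed beyond exactness, so the result covers the congruence quotients of $SL_3(\Z)$.
If the group is weakly amenable or satisfies the Baum--Connes conjecture with coefficients, then Higson's trace itself extends to $K_0(\Cq(X))$, as does the trace of Willett and Yu for graphs of large girth.
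\end{abstract}

\maketitle

\section{Introduction}

Coarse index theory attaches two $C^*$-algebras to a metric space $X$ of bounded geometry.
The Roe algebra $C^*(X)$ is the closure of the locally compact operators of finite propagation.
The quasi-local algebra $\Cq(X)$ consists of the locally compact operators whose corners between far apart sets are uniformly small \cite{Roe88, Roe96}.
There is an inclusion $i \colon C^*(X) \to \Cq(X)$, and so the coarse assembly map $\mu \colon KX_*(X) \to K_*(C^*(X))$ has a quasi-local version
\[
\mu_{\ql} \coloneqq i_* \circ \mu \colon KX_*(X) \longrightarrow K_*(\Cq(X)).
\]

\v Spakula and Zhang, extending work of \v Spakula and Tikuisis, proved that the two algebras coincide when $X$ has property A \cite{ST19, SZ20}.
Ozawa showed that they differ for expanders \cite{Ozawa23}.
In $K$-theory, Bao, Chen and Zhang obtained an isomorphism between the Roe algebra and an intermediate, strongly quasi-local algebra for spaces that embed coarsely in Hilbert space \cite{BCZ23}.
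In the other direction, Li, Zhang and Zhu have shown that the uniform version of $i_*$ can fail to be surjective for expanders of large girth (see \cite[Section~5.4]{Pairings26}).

Expanders are also where $\mu$ was first found not to be surjective.
An operator is a \emph{ghost} if its matrix entries vanish at infinity, and the basic example is the Kazhdan projection $p_0$ onto the locally constant functions on an expander.
For box spaces of suitable groups, such as $SL_3(\Z)$, Higson showed that $[p_0]$ is not in the image of $\mu$ \cite{Higson99}; see also \cite[Section~6]{HLS02}.
He compared two homomorphisms on $K_0(C^*(X))$.
One records the rank on each finite component.
The other, which we write $\tau_1$, records the $L^2$-trace of a lift to the group.
They agree on the image of $\mu$ by Atiyah's $L^2$-index theorem, but only $\tau_1$ vanishes on ghosts.
Willett and Yu carried out the same comparison for graphs of large girth \cite{WY12}.

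It is asked in \cite[Section~5.4]{Pairings26} whether $\tau_1$ extends to $K_0(\Cq(X))$, and whether Higson's counterexample persists there.
The obstacle is that $\tau_1$ is defined by lifting operators of finite propagation.
Property A for the group approximates a quasi-local operator by such operators on each large ball, but the approximants need not agree on overlaps.
Choosing them compatibly is an invariant translation approximation problem with coefficients.
For exact groups, the general form of that problem is equivalent to the approximation property \cite{Zacharias06}, which $SL_3(\Z)$ does not have \cite{LdlS11}.
We therefore keep all the approximants, as a family parametrized by a compact convex set on which the group acts amenably.
There is then no trace, but convexity allows the $K$-homology class to be recovered.

Recall that a \emph{box space} of an infinite, finitely generated group $\Gamma$ is a coarse disjoint union $\bigsqcup_n \Gamma/\Gamma_n$, where $(\Gamma_n)$ is a decreasing sequence of finite-index normal subgroups with trivial intersection.
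The group $\Gamma$ is exact if and only if it has property A \cite{HR00, Ozawa00}, and all linear groups are exact \cite{GHW05}.
We write $\Gq(X)$ for the ideal of ghosts in $\Cq(X)$ and $\rk \colon K_0(\Cq(X)) \to \PZ$ for the sequence of ranks on the components (see Lemma~\ref{lem:blocks}).

\begin{theorem}\label{thm:main}
Let $X$ be a box space of an exact group.
\begin{enumerate}
\item\label{main:inj} The map $\mu_{\ql} \colon KX_*(X) \to K_*(\Cq(X))$ is injective.
\item\label{main:trace} There is a homomorphism $\tau \colon K_0(\Cq(X)) \to \PZ$ that vanishes on the image of $K_0(\Gq(X))$ and satisfies $\tau \circ \mu_{\ql} = \rk \circ \mu_{\ql}$.
\item\label{main:ghost} The class of a noncompact ghost projection in $\Cq(X)$ is never in the image of $\mu_{\ql}$.
\item\label{main:coker} If $X$ is an expander, then $[p_0]$ is not in the image of $\mu_{\ql}$, and $\PZ$ is a direct summand of the cokernel of $\mu_{\ql}$ in degree zero.
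\end{enumerate}
\end{theorem}

Part~\eqref{main:coker} answers the question about Higson's counterexample.
Part~\eqref{main:inj} strengthens the coarse Novikov conjecture for these spaces, which is known for the Roe algebra (see \cite{OY09}).
On the question about $\tau_1$ our answer is partial.
The homomorphism $\tau$ always agrees with $\tau_1$ on index classes and on ghost classes, and $\tau_1$ extends whenever $\Gamma$ is weakly amenable or satisfies the Baum--Connes conjecture with coefficients (Proposition~\ref{prop:trace}).
We do not know whether $\tau_1$ itself extends for $SL_3(\Z)$.

The new step in the proof is a $^*$-homomorphism from $\Cq(X)$ to a crossed product by an amenable action, with kernel exactly $\Gq(X)$.
Its construction combines limit operators (cf.\ \cite{SW17}) with the theorem of \v Spakula and Zhang.
The use of a convex amenable space comes from Higson's proof of the Novikov conjecture for exact groups \cite{Higson00}, and the description of $KX_*(X)$ that we need is due to Oyono-Oyono and Yu \cite{OY09}.

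Section~\ref{sec:prelim} collects these results and defines the rank homomorphism.
In Section~\ref{sec:symbol} we build the $^*$-homomorphism, use it to split $\mu_{\ql}$ modulo the class of a point (Theorem~\ref{thm:general}), and deduce Theorem~\ref{thm:main}.
Section~\ref{sec:traces} compares $\tau$ with Higson's trace and deals with graphs of large girth.

\section{Preliminaries}\label{sec:prelim}

Background on Roe algebras and assembly maps can be found in \cite{Roe96, WY12}, and on amenable actions and Schur multipliers in \cite{BO08}.

Let $Y$ be a metric space of \emph{bounded geometry}, meaning that for each $R$ the closed balls $B(y,R)$ have uniformly bounded cardinality, and let $V$ be a Hilbert space.
For $E \subseteq Y$ we write $\chi_E$ for the projection of $\ell^2(Y;V)$ onto $\ell^2(E;V)$.
An operator $T$ on $\ell^2(Y;V)$ has matrix entries $T_{x,y} \in \mathcal B(V)$.
It has \emph{propagation at most $R$} if $T_{x,y} = 0$ whenever $d(x,y) > R$.

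\begin{definition}
A bounded operator $T$ on $\ell^2(Y;V)$ is \emph{quasi-local} if for every $\varepsilon > 0$ there is $R$ such that
\begin{equation}\label{eq:ql}
\|\chi_E T \chi_F\| \le \varepsilon \quad\text{whenever } d(E,F) > R.
\end{equation}
It is \emph{locally compact} if $\chi_F T$ and $T\chi_F$ are compact for all finite $F$, and a \emph{ghost} if $\|T_{x,y}\| \to 0$ as $(x,y) \to \infty$ in $Y \times Y$.
\end{definition}

Fix a separable infinite-dimensional Hilbert space $H$.
The algebras $C^*(Y) \subseteq \Cq(Y)$ are those of the introduction, formed on $\ell^2(Y;H)$.
By \eqref{eq:ql} and bounded geometry, a quasi-local operator $T$ is a ghost if and only if $\|T\chi_{\{y\}}\| \to 0$ as $y \to \infty$.

\begin{theorem}[{\v Spakula--Zhang \cite[Theorem~3.3]{SZ20}}]\label{thm:sz}
Let $Y$ have bounded geometry and property A, and let $V$ be any Hilbert space.
Every quasi-local operator on $\ell^2(Y;V)$ is a norm limit of operators of finite propagation.
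\end{theorem}

For a kernel $m \colon Y \times Y \to \mathbb C$, let $m \cdot S$ be the matrix with entries $m(x,y)S_{x,y}$.
A bounded Schur multiplier is completely bounded with the same norm, so it acts on $\mathcal B(\ell^2(Y;V))$ with that norm for every $V$.
If $m(x,y) = \langle \eta_x,\eta_y\rangle$ for unit vectors $\eta_x$, the norm is $1$.

\begin{lemma}\label{lem:schur}
Let $Y$ have bounded geometry and property A.
Let $m^k_z$, for $k \in \mathbb N$ and $z$ in some set, be Schur multipliers on $Y$ of norm at most $C$, and suppose that
\[
\delta_k(R) \coloneqq \sup_z \sup_{d(x,y) \le R} |m^k_z(x,y) - 1| \longrightarrow 0 \qquad (k \to \infty)
\]
for every $R$.
Then $\sup_z \|m^k_z \cdot S - S\| \to 0$ for every quasi-local operator $S$ on $\ell^2(Y;V)$.
\end{lemma}

\begin{proof}
Given $\varepsilon > 0$, Theorem~\ref{thm:sz} provides $S_0$ of finite propagation $R$ with $\|S - S_0\| \le \varepsilon$.
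Let $N$ bound the cardinality of the balls of radius $R$.
Each row and column of $m^k_z \cdot S_0 - S_0$ has at most $N$ nonzero entries, all of norm at most $\delta_k(R)\|S_0\|$.
Hence
\[
\|m^k_z \cdot S - S\| \le (C+1)\varepsilon + N\delta_k(R)\|S_0\|
\]
for all $z$.
\end{proof}

From now on $X = \bigsqcup_n X_n$ is a \emph{coarse disjoint union} of finite connected graphs of uniformly bounded degree with $|X_n| \to \infty$.
This means that the metric restricts to the path metric on each $X_n$, and that $d(X_n,X_m) \to \infty$ as $n + m \to \infty$ with $n \ne m$.
We abbreviate $\chi_{X_n}$ to $\chi_n$, and write $\K$ and $\K_n$ for the compact operators on $\ell^2(X;H)$ and $\ell^2(X_n;H)$.
The group $KX_*(X)$ is the direct limit of the locally finite $K$-homology groups of the Rips complexes of $X$.
The map $\mu$ sends the class $[\pt]$ of a point to the class $[e]$ of a rank-one projection.

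\begin{lemma}\label{lem:blocks}
The map $T \mapsto (\chi_n T\chi_n)_n$ is a $^*$-homomorphism $\Cq(X) \to \prod \K_n/\bigoplus \K_n$ with kernel $\K$.
The induced map
\[
\rk \colon K_0(\Cq(X)) \longrightarrow \PZ
\]
vanishes on $[e]$ and is nonzero on the class of every noncompact projection.
Moreover, $[e]$ has infinite order in $K_0(\Cq(X))$.
\end{lemma}

\begin{proof}
Let $T \in \Cq(X)$.
Since $d(X_n, X \setminus X_n) \to \infty$, we have $\|[T,\chi_n]\| \to 0$, so the map is a $^*$-homomorphism.

We claim that $T' \coloneqq T - \sum_n \chi_n T\chi_n$ is compact.
Given $\varepsilon > 0$, take $R$ as in \eqref{eq:ql}, and $N$ such that $d(X_n,X_m) > R$ for distinct $n,m > N$.
Fix $M > N$.
Assign each of $X_{N+1},\dots,X_M$ to one of two sets $E$ and $F$, independently and with equal probabilities.
The expectation of $\chi_E T\chi_F$ is $\frac14\sum \chi_n T\chi_m$, the sum being over distinct $n,m$ in $\{N+1,\dots,M\}$.
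This sum therefore has norm at most $4\varepsilon$.
Letting $M \to \infty$ gives $\|QT'Q\| \le 4\varepsilon$ for $Q = \sum_{n>N}\chi_n$.
Since $T' - QT'Q$ is compact by local compactness, the claim follows.

The claim shows that the kernel is $\K$.
A noncompact projection thus has nonzero image in $\prod\K_n/\bigoplus\K_n$.
That image lifts to a sequence of finite-rank projections, infinitely many of which are nonzero, so its rank sequence is nonzero in $\PZ$.

Finally, let $D \subseteq \Cq(X)$ consist of the operators commuting with every $\chi_n$.
By the claim, $\Cq(X)/\K = D/\bigoplus\K_n$.
The map $K_0(\bigoplus\K_n) \to K_0(D)$ is injective, because its composition with $K_0(D) \to \prod K_0(\K_n)$ is.
So the index map $K_1(D/\bigoplus\K_n) \to K_0(\bigoplus\K_n)$ is zero.
By naturality the index map $K_1(\Cq(X)/\K) \to K_0(\K)$ is zero too, and $K_0(\K) \to K_0(\Cq(X))$ is injective.
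\end{proof}

Suppose now that $X$ is a box space of $\Gamma$, with $X_n = \Gamma/\Gamma_n$.
Let $|\cdot|$ be a word length on $\Gamma$, and let $B_L = \{g : |g| \le L\}$.
We use the metrics $d(s,t) = |st^{-1}|$ on $\Gamma$ and $d(x,y) = \min\{|g| : x = gy\}$ on $X_n$.
For large $n$, the set $B_{4L}$ meets $\Gamma_n$ only in the identity.
Consequently, for every $L$ and all but finitely many $x \in X$,
\begin{equation}\label{eq:local}
s \mapsto sx \ \text{ is an isometry of } B_L \text{ onto } B(x,L).
\end{equation}
The group $\Gamma$ acts on
\[
A \coloneqq \ell^\infty(X,\K(H))/c_0(X,\K(H))
\]
by $(\alpha_g a)(x) = a(g^{-1}x)$.
We write $u_g$ both for the translation unitaries on $\ell^2(X;H)$ and for the canonical unitaries of a crossed product.
Every locally compact operator of finite propagation is, modulo $\K$, a finite sum of operators $au_g$ with $a \in \ell^\infty(X,\K(H))$.

The next theorem gathers results from Sections~2 and~4 of \cite{OY09}.
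In it, $C^*_{\max}(X)$ is the maximal Roe algebra, $\mu_{\max}$ is its assembly map, and $\mu_{A,\max}$ is the maximal Baum--Connes assembly map for $\Gamma$ with coefficients in $A$.

\begin{theorem}[Oyono-Oyono--Yu]\label{thm:oy}
Let $X$ be a box space of $\Gamma$.
\begin{enumerate}
\item There is a surjective $^*$-homomorphism $q \colon C^*_{\max}(X) \to A \rtimes_{\max}\Gamma$ with kernel $\K$ and $q(au_g) = [a]u_g$.
\item There is a surjective homomorphism $\Psi \colon KX_*(X) \to \Ktop_*(\Gamma;A)$, whose kernel is generated by $[\pt]$, such that $q_* \circ \mu_{\max} = \mu_{A,\max} \circ \Psi$.
\end{enumerate}
\end{theorem}

We write $\mu_A \colon \Ktop_*(\Gamma;A) \to K_*(A \rtimes_r \Gamma)$ for the reduced assembly map.

\begin{theorem}[Higson, Tu]\label{thm:higson}
Let $\Gamma$ be exact.
There is a compact metrizable convex set $Z$ with an amenable affine action of $\Gamma$.
If $\iota \colon A \rtimes_r \Gamma \to (C(Z) \otimes A) \rtimes_r \Gamma$ is induced by $a \mapsto 1 \otimes a$, then
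\[
\nu \coloneqq \iota_* \circ \mu_A \colon \Ktop_*(\Gamma;A) \longrightarrow K_*\big((C(Z) \otimes A) \rtimes_r \Gamma\big)
\]
is an isomorphism.
\end{theorem}

An exact group acts amenably on a compact space \cite{Ozawa00}, and for separable coefficients the theorem is then contained in \cite[Section~3]{Higson00}.
Convexity makes $\Ktop_*(\Gamma;A) \to \Ktop_*(\Gamma;C(Z)\otimes A)$ an isomorphism, and assembly with coefficients in $C(Z) \otimes A$ is an isomorphism by Tu's theorem \cite{Tu99}.
The statement passes to our nonseparable $A$ because both sides are the direct limits of the corresponding groups for its separable invariant subalgebras.

\section{The symbol map and the splitting}\label{sec:symbol}

In this section $X$ is a box space of an exact group $\Gamma$, and $Z$ is as in Theorem~\ref{thm:higson}.
We derive Theorem~\ref{thm:main} from the following splitting result.

\begin{theorem}\label{thm:general}
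There is a homomorphism
\[
\rho \colon K_*(\Cq(X)) \longrightarrow \Ktop_*(\Gamma;A)
\]
that vanishes on the image of $K_*(\Gq(X))$ and satisfies $\rho \circ \mu_{\ql} = \Psi$.
\end{theorem}

\subsection{The symbol of a quasi-local operator}

Fix a faithful representation of $A$ on a Hilbert space $V$.
We regard $A \rtimes_r \Gamma$ as acting on $\ell^2(\Gamma;V)$ by the regular representation, in which $\sum_g a_g u_g$ has $(s,t)$ entry $\alpha_{s^{-1}}(a_{st^{-1}})$.

Let $T \in \Cq(X)$.
Its entries are compact, so for $g \in \Gamma$ we may define
\[
a_g(T) \coloneqq \big[x \mapsto T_{x,g^{-1}x}\big] \in A.
\]
The \emph{symbol} of $T$ is the $\Gamma \times \Gamma$ matrix $\sigma(T)$ with entries
\begin{equation}\label{eq:symbol}
\sigma(T)_{s,t} \coloneqq \alpha_{s^{-1}}\big(a_{st^{-1}}(T)\big) = \big[x \mapsto T_{sx,tx}\big].
\end{equation}

\begin{lemma}\label{lem:symbol}
The symbol is a $^*$-homomorphism $\sigma \colon \Cq(X) \to \mathcal B(\ell^2(\Gamma;V))$ with kernel $\Gq(X)$, and every $\sigma(T)$ is quasi-local.
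It maps $C^*(X)$ onto $A \rtimes_r \Gamma$, and this restriction satisfies
\begin{equation}\label{eq:square}
\sigma_* \circ \mu = \mu_A \circ \Psi.
\end{equation}
\end{lemma}

\begin{proof}
Let $E,F \subseteq \Gamma$ be finite.
The norm of a finite matrix over $A$ is the upper limit, as $x \to \infty$, of the norms of a representing function.
By \eqref{eq:local}, therefore,
\begin{equation}\label{eq:norm}
\|\chi_E\sigma(T)\chi_F\| = \limsup_{x \to \infty}\|\chi_{Ex}T\chi_{Fx}\|.
\end{equation}
It follows that $\sigma(T)$ is a bounded operator with $\|\sigma(T)\| \le \|T\|$.
We also have $d(Ex,Fx) = d(E,F)$ for all but finitely many $x$.
So if $T$ satisfies \eqref{eq:ql} for a pair $(\varepsilon,R)$, then so does $\sigma(T)$, first for finite sets and then, by taking strong limits, for all sets.

The map $\sigma$ is clearly linear and $^*$-preserving.
To see that it is multiplicative, let $S,T \in \Cq(X)$ and $s,t \in \Gamma$.
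Choose $(\varepsilon,R)$ as in \eqref{eq:ql} for $T$, and put $E = B_R t$.
For all but finitely many $x$, the map $r \mapsto rx$ is a bijection of $E$ onto $B(tx,R)$, and then
\[
\Big\|(ST)_{sx,tx} - \sum_{r \in E} S_{sx,rx}T_{rx,tx}\Big\| \le \varepsilon\|S\|.
\]
Thus $\sigma(ST)_{s,t}$ is within $\varepsilon\|S\|$ of $\sum_{r \in E}\sigma(S)_{s,r}\sigma(T)_{r,t}$.
The same is true of $(\sigma(S)\sigma(T))_{s,t}$, by \eqref{eq:ql} for $\sigma(T)$.
As $\varepsilon$ is arbitrary, $\sigma(ST) = \sigma(S)\sigma(T)$.

Ghosts have zero symbol by \eqref{eq:symbol}.
Conversely, if $\sigma(T) = 0$, then \eqref{eq:norm} gives $\|\chi_{B(x,R)}T\chi_{\{x\}}\| \to 0$ for every $R$.
Quasi-locality yields $\|T\chi_{\{x\}}\| \to 0$, so $T$ is a ghost.

Finally, $\sigma$ vanishes on $\K$ and sends $au_g$ to $[a]u_g$.
Hence it maps $C^*(X)$ onto $A \rtimes_r \Gamma$, and the composition $C^*_{\max}(X) \to C^*(X) \to A \rtimes_r \Gamma$ equals $q$ followed by the regular representation.
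Equation~\eqref{eq:square} now follows from Theorem~\ref{thm:oy}.
\end{proof}

\subsection{Convergence over the amenable space}

We do not claim that $\sigma(T)$ lies in $A \rtimes_r \Gamma$ for every quasi-local $T$.
The next proposition shows that the formal series $\sum_g a_g(T)u_g$ can nevertheless be summed in norm once $C(Z)$ is added to the coefficients.

\begin{proposition}\label{prop:Theta}
There is a $^*$-homomorphism
\[
\Theta \colon \Cq(X) \longrightarrow (C(Z) \otimes A) \rtimes_r \Gamma
\]
with kernel $\Gq(X)$ whose restriction to $C^*(X)$ is $\iota \circ \sigma$.
\end{proposition}

\begin{proof}
Identify $C(Z) \otimes A$ with $C(Z,A)$.
For $z \in Z$, let $\pi_z$ be the regular representation of the crossed product on $\ell^2(\Gamma;V)$ induced by evaluation at $z$.
On a finite sum $b = \sum_g b_gu_g$ it is given by
\begin{equation}\label{eq:piz}
\pi_z(b)_{s,t} = \alpha_{s^{-1}}\big(b_{st^{-1}}(sz)\big).
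\end{equation}
The evaluations form a faithful family of representations of $C(Z,A)$.
Hence
\begin{equation}\label{eq:faithful}
\|b\| = \sup_{z \in Z}\|\pi_z(b)\|
\end{equation}
for every $b$ in the reduced crossed product.

By amenability there are finite sets $F_k \subseteq \Gamma$ and continuous maps $z \mapsto \xi^k_z$ from $Z$ to the nonnegative unit vectors of $\ell^2(F_k) \subseteq \ell^2(\Gamma)$ such that
\[
\sup_{z \in Z}\|g\xi^k_z - \xi^k_{gz}\| \longrightarrow 0 \qquad (k \to \infty)
\]
for each $g \in \Gamma$ \cite[Section~4.3]{BO08}.
Put $h^k_g(z) = \langle \xi^k_z, g\xi^k_{g^{-1}z}\rangle$.
Then $h^k_g \in C(Z)$ vanishes unless $g \in F_kF_k^{-1}$, and $h^k_g \to 1$ uniformly for each $g$.
For $T \in \Cq(X)$ define the finite sum
\[
\Theta_k(T) \coloneqq \sum_g \big(h^k_g \otimes a_g(T)\big)u_g.
\]
Comparing \eqref{eq:symbol} with \eqref{eq:piz}, we find that $\pi_z(\Theta_k(T)) = m^k_z \cdot \sigma(T)$, where
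\[
m^k_z(s,t) = h^k_{st^{-1}}(sz) = \big\langle s^{-1}\xi^k_{sz},\, t^{-1}\xi^k_{tz}\big\rangle.
\]
The second expression shows that $m^k_z$ is a Schur multiplier of norm $1$.
The first shows that
\[
|m^k_z(s,t) - 1| \le \max_{g \in B_R}\|h^k_g - 1\|
\]
for all $z$ whenever $d(s,t) \le R$, and the right side tends to $0$ as $k \to \infty$.
Since $\Gamma$ has property A and $\sigma(T)$ is quasi-local, Lemma~\ref{lem:schur} gives
\[
\sup_{z \in Z}\big\|\pi_z(\Theta_k(T)) - \sigma(T)\big\| \longrightarrow 0.
\]
By \eqref{eq:faithful}, the sequence $(\Theta_k(T))_k$ is Cauchy.
Its limit $\Theta(T)$ satisfies
\begin{equation}\label{eq:Theta}
\pi_z(\Theta(T)) = \sigma(T) \qquad\text{for all } z \in Z.
\end{equation}

Since the $\pi_z$ form a faithful family, \eqref{eq:Theta} and Lemma~\ref{lem:symbol} show that $\Theta$ is a $^*$-homomorphism with kernel $\ker\sigma = \Gq(X)$.
By \eqref{eq:piz}, each $\pi_z \circ \iota$ is the regular representation of $A \rtimes_r \Gamma$.
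So for $T \in C^*(X)$ the elements $\iota(\sigma(T))$ and $\Theta(T)$ have the same image under every $\pi_z$, and are equal.
\end{proof}

\subsection{The splitting}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\nu$ be the isomorphism of Theorem~\ref{thm:higson}, and set $\rho = \nu^{-1} \circ \Theta_*$.
This vanishes on the image of $K_*(\Gq(X))$ because $\Theta$ vanishes on $\Gq(X)$.
Proposition~\ref{prop:Theta} and Equation~\eqref{eq:square} give
\[
\Theta_* \circ \mu_{\ql} = \iota_* \circ \sigma_* \circ \mu = \iota_* \circ \mu_A \circ \Psi = \nu \circ \Psi,
\]
so $\rho \circ \mu_{\ql} = \Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\eqref{main:inj}
Suppose $\mu_{\ql}(c) = 0$.
Then $\Psi(c) = 0$ by Theorem~\ref{thm:general}, so $c = m[\pt]$ for some integer $m$.
Now $m[e] = 0$ in $K_0(\Cq(X))$, and Lemma~\ref{lem:blocks} forces $m = 0$.

\eqref{main:trace}
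The homomorphism $\rk \circ \mu_{\ql}$ vanishes on $[\pt]$, which generates the kernel of the surjection $\Psi$.
So there is a unique homomorphism
\[
\operatorname{ind} \colon \Ktop_0(\Gamma;A) \longrightarrow \PZ
\qquad\text{with}\qquad
\operatorname{ind} \circ \Psi = \rk \circ \mu_{\ql}.
\]
By Theorem~\ref{thm:general}, the map $\tau \coloneqq \operatorname{ind} \circ \rho$ has both required properties.

\eqref{main:ghost}
The homomorphism $\rk - \tau$ vanishes on the image of $\mu_{\ql}$.
On the class of a noncompact ghost projection $P$ it takes the value $\rk[P]$, which is nonzero by Lemma~\ref{lem:blocks}.

\eqref{main:coker}
For $n \ge 1$, let $p_n$ be the projection of $\ell^2(X_n)$ onto the constants.
As $X$ is an expander, $\bigoplus_n p_n$ is the spectral projection of the graph Laplacian at an isolated point of its spectrum.
It is therefore a norm limit of operators of finite propagation.
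Hence
\[
\kappa \colon \prod_n \K(H) \longrightarrow C^*(X), \qquad \kappa\big((b_n)_n\big) = \bigoplus_n p_n \otimes b_n,
\]
is a well-defined $^*$-homomorphism.
Its values are ghosts, the entries of $p_n$ being $1/|X_n|$.
The Kazhdan projection $p_0$ is the image under $\kappa$ of a constant sequence of rank-one projections, so \eqref{main:ghost} applies to it.

Identify $K_0(\prod_n\K(H))$ with $\prod\Z$.
Then $(\rk - \tau) \circ i_* \circ \kappa_*$ is the quotient map onto $\PZ$.
Moreover $i_* \circ \kappa_*$ sends $\bigoplus\Z$ into $\Z[e]$, which lies in the image of $\mu_{\ql}$.
Thus $i_* \circ \kappa_*$ induces a homomorphism $\PZ \to \coker\mu_{\ql}$, and $\rk - \tau$ induces a left inverse for it.
\end{proof}

\section{Traces and comparisons}\label{sec:traces}

We end with a consequence for the map $i_*$, and with the traces of Higson and of Willett--Yu.

\begin{corollary}
Let $X$ be a box space of an exact group, and suppose that $X$ is an expander.
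Then $i_* \colon K_0(C^*(X)) \to K_0(\Cq(X))$ is injective on the subgroup generated by the images of $\mu$ and $\kappa_*$.
\end{corollary}

\begin{proof}
Let $y = \mu(c) + \kappa_*(m)$ satisfy $i_*(y) = 0$.
Applying $\rk - \tau$ shows that $m \in \bigoplus\Z$.
Then $\kappa_*(m)$ is a multiple of $[e]$, so $y = \mu(c')$ for some $c'$.
Theorem~\ref{thm:main}\eqref{main:inj} gives $c' = 0$.
\end{proof}

Let $X$ be a box space of an exact group $\Gamma$.
In our notation Higson's trace has the following description.
Exactness identifies $A \rtimes_r \Gamma$ with the quotient of $\ell^\infty(X,\K(H)) \rtimes_r \Gamma$ by $c_0(X,\K(H)) \rtimes_r \Gamma$.
Restriction to the components therefore gives a $^*$-homomorphism
\[
A \rtimes_r \Gamma \longrightarrow \prod_n \big(C(X_n,\K(H)) \rtimes_r \Gamma\big) \Big/ \bigoplus_n \big(C(X_n,\K(H)) \rtimes_r \Gamma\big).
\]
The $n$th factor is the $\Gamma_n$-equivariant Roe algebra of $\Gamma$, and it carries the $L^2$-trace $\sum_g a_gu_g \mapsto \sum_{x \in X_n}\operatorname{Tr}a_1(x)$.
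These traces define a homomorphism $\operatorname{tr} \colon K_0(A \rtimes_r \Gamma) \to \PR$, and
\[
\tau_1 = \operatorname{tr} \circ \sigma_* \colon K_0(C^*(X)) \longrightarrow \PR.
\]
Atiyah's theorem gives $\tau_1 \circ \mu = \rk \circ \mu_{\ql}$ (see \cite{Higson99} and \cite[Section~6]{WY12}).
In particular $\tau \circ i_*$ and $\tau_1$ agree on the image of $\mu$, and both vanish on ghost classes.

\begin{proposition}[Comparison with Higson's trace]\label{prop:trace}
Let $X$ be a box space of an exact group $\Gamma$.
\begin{enumerate}
\item\label{trace:bc} If $\mu_A$ is surjective in degree zero, then $\tau \circ i_* = \tau_1$.
\item\label{trace:wa} If $\Gamma$ is weakly amenable, then $\Cq(X) = C^*(X) + \Gq(X)$.
\end{enumerate}
In either case $\tau_1$ extends to a homomorphism on $K_0(\Cq(X))$ that vanishes on the image of $K_0(\Gq(X))$.
\end{proposition}

\begin{proof}
\eqref{trace:bc}
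Let $y \in K_0(C^*(X))$.
Since $\mu_A$ and $\Psi$ are surjective, Equation~\eqref{eq:square} provides $c \in KX_0(X)$ with $\sigma_*(y) = \sigma_*(\mu(c))$ in $K_0(A \rtimes_r \Gamma)$.
Both $\tau_1$ and $\tau \circ i_*$ factor through $\sigma_*$, the latter by Proposition~\ref{prop:Theta}.
They agree on $\mu(c)$, so they agree on $y$.
Here $\tau$ is the desired extension.

\eqref{trace:wa}
Weak amenability provides finitely supported functions $\varphi_k$ on $\Gamma$, converging pointwise to $1$, for which the kernels $m^k(s,t) = \varphi_k(st^{-1})$ are uniformly bounded Schur multipliers.
For $T \in \Cq(X)$,
\[
m^k \cdot \sigma(T) = \sum_g \varphi_k(g)a_g(T)u_g \in A \rtimes_r \Gamma,
\]
and this converges in norm to $\sigma(T)$ by Lemma~\ref{lem:schur}.
Hence $\sigma(\Cq(X)) = A \rtimes_r \Gamma = \sigma(C^*(X))$.
As $\ker\sigma = \Gq(X)$, the decomposition follows.
The formula $\operatorname{tr} \circ \sigma_*$ now makes sense on all of $K_0(\Cq(X))$, and it defines the extension.
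\end{proof}

\begin{remark}
Hyperbolic groups satisfy the Baum--Connes conjecture with coefficients \cite{Lafforgue12}.
Proposition~\ref{prop:trace}\eqref{trace:bc} therefore applies to the expanders arising from cocompact lattices in $Sp(n,1)$, $n \ge 2$.
More generally, an exact group with a box space for which $\tau_1$ does not extend would be a counterexample to that conjecture.
\end{remark}

The argument for weakly amenable groups has a version with no group present.

\begin{proposition}[Graphs of large girth]\label{prop:girth}
Let $X$ be a coarse disjoint union of finite connected graphs of uniformly bounded degree whose sizes and girths tend to infinity.
Then $\Cq(X) = C^*(X) + \Gq(X)$, and the class of a noncompact ghost projection in $\Cq(X)$ is never in the image of $\mu_{\ql}$.
\end{proposition}

\begin{proof}
For $T \in \Cq(X)$ put
\[
N(T) \coloneqq \sup_L\limsup_{x \to \infty}\|T\chi_{B(x,L)}\| = \sup_L\limsup_{x \to \infty}\|\chi_{B(x,L)}T\chi_{B(x,L)}\|,
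\]
the two expressions being equal by quasi-locality.
Comparing them gives $N(T^*) = N(T)$ and $N(T^*T) = N(T)^2$.
If $(\varepsilon,R)$ is as in \eqref{eq:ql} for $T$, then
\[
\|ST\chi_{B(x,L)}\| \le \|S\chi_{B(x,L+R)}\|\,\|T\chi_{B(x,L)}\| + \varepsilon\|S\|,
\]
so $N$ is submultiplicative.
Thus $N$ is a $C^*$-seminorm with kernel $\Gq(X)$.
By uniqueness of $C^*$-norms, it is the quotient norm of $\Cq(X)/\Gq(X)$.

Call a ball $B(x,L)$ \emph{small} if it lies in a single $X_n$ whose girth exceeds $4L+1$.
A small ball, with the metric inherited from $X$, is a tree.
For each $L$, all but finitely many balls of radius $L$ are small.
Embed the countably many small balls isometrically, with disjoint images, in a regular tree $Y$ of sufficiently large finite degree.
Given $T \in \Cq(X)$, let $S$ be the direct sum of the operators $\chi_BT\chi_B$ over all small balls $B$, extended by zero to $\ell^2(Y;H)$.
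Then $S$ is quasi-local, with the same constants as $T$.

The tree $Y$ has property A.
There are also finitely supported functions $\varphi_k \colon [0,\infty) \to \R$, converging to $1$ at each nonnegative integer, such that the kernels $\varphi_k(d(x,y))$ are uniformly bounded Schur multipliers on $Y$; this goes back to Haagerup, see \cite[Section~12.3]{BO08}.
Let $T_k \in C^*(X)$ be the operator with entries $\varphi_k(d(x,y))T_{x,y}$.
Lemma~\ref{lem:schur}, applied to $S$, gives
\[
N(T - T_k) \le \sup_{B \text{ small}}\|\chi_B(T - T_k)\chi_B\| \longrightarrow 0.
\]
The image of $C^*(X)$ in $\Cq(X)/\Gq(X)$ is therefore dense.
It is also closed, which proves the first assertion.

Willett and Yu \cite[Sections~3, 5 and~6]{WY12} construct a homomorphism $\tau_1 \colon K_0(C^*(X)) \to \PR$ with $\tau_1 \circ \mu = \rk \circ \mu_{\ql}$.
It is defined through a lifting $^*$-homomorphism that annihilates ghosts, so it factors through the $K$-theory of $C^*(X)/(C^*(X) \cap \Gq(X))$.
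We have just identified this quotient with $\Cq(X)/\Gq(X)$.
Hence $\tau_1$ extends to $K_0(\Cq(X))$, and the extension vanishes on the class of every ghost projection.
Since it agrees with $\rk$ on the image of $\mu_{\ql}$, the second assertion follows from Lemma~\ref{lem:blocks}.
\end{proof}

\end{document}
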